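\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\mathbf{a}_\lambda}
\newcommand{\nl}{\mathbf{n}_\lambda}
\newcommand{\ml}{\mathbf{m}_\lambda}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Scaling limits of general forest fire processes]
{A short proof of the scaling limits of one-dimensional
general forest fire processes}
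\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seeds and matches fall on the sites of $\zz$ according to independent
stationary renewal processes. A seed makes its site occupied, and a match
empties the occupied component that it hits. Bressaud and Fournier showed that,
as matches become rare, the rescaled process has one of four limits, depending
on the tail of the delay between seeds. We give one short proof for the four
cases, under the same assumptions and for the same topologies. The vacant set is
written as a union of closed sets, one for each past fire, and these sets are
shown to converge one after the other.
\end{abstract}

\maketitle

\part{Introduction}

\section{Introduction}

Let each site of $\zz$ be either vacant or occupied by a tree. All sites are
vacant at time $0$, and the configuration changes by two rules:

\smallskip
$\bullet$ a seed falling on a site makes it occupied;

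$\bullet$ a match falling on an occupied site empties, at once, the connected
component of occupied sites that contains it.
\smallskip

Seeds and matches arrive according to independent stationary renewal processes,
the matches at a small rate $\la$. Bressaud and Fournier \cite{bf} found the
scaling limits of this model as $\la\to0$. The purpose of this paper is to give
a simpler proof of their convergence theorems.

\subsection{Forest fires on $\zz$}

With Poisson arrivals, this is a continuous-time version of the model that
Drossel and Schwabl \cite{ds} proposed as an example of self-organized
criticality. Van den Berg and J\'arai \cite{vdbj} proved that the density of
vacant sites is of order $1/\log(1/\la)$, and Brouwer and Pennanen \cite{bp}
obtained a power law for the sizes of small clusters. The scaling limit in the
Poisson case is due to Bressaud and Fournier \cite{bfp}. In \cite{bf} they
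treated renewal processes and found four limits, which correspond to a bounded
support, a fast decay, a polynomial decay and a slow decay of the waiting time
for a seed. Le Cousin \cite{lc} extended \cite{bfp} to fires that spread at
finite speed.

The four cases are proved separately in \cite{bf}. In the first two, the
processes are restricted to a finite box, which requires an estimate uniform in
$\la$. The configuration is then followed, through a case analysis, around every
place where a match falls. The delicate point is that such a place may keep
separating its two sides long after the trees burnt by the match have grown
back, because the two sides can burn in turn. This is the object of a
``ping-pong'' lemma, which appears again in \cite{lc}.

\subsection{Main ideas of the present paper}

Call \emph{scar} of a fire, at time $t$, the set of the sites that it burnt and
that have received no seed since. Count time $0$ as a fire that burns
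everything. Then
\[
\text{the vacant set is the union of the scars of all past fires.}
\]
Once a fire has occurred, its scar evolves without regard to any other fire.
Moreover, convergence of closed sets is preserved by finite unions. So if the
earlier scars converge, so does the interval burnt by the next match, and then
so does its scar. This one induction covers the four cases. Alternating fires
only add terms to the union, and no ping-pong lemma is needed.

The same induction gives the localization. A scar of the limit process that
lasts for some time forces the corresponding discrete scar to last as well, and
the latter stops the fires coming from far away. We thus need neither finite-box
processes nor an a priori estimate on the discrete process.

Several ingredients are taken from \cite{bf} and proved again here: the coupling
that keeps the times of the matches unchanged, the law of the barriers, the
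device of attaching a family of seed processes to each match, and the use of
recent matches to stop fires in the limit process. The remark that a site is
vacant when no seed has fallen since its last fire is also used there. The
notion of convergence for closed sets is that of Painlev\'e, Kuratowski and
Fell, and the Poisson limit of Subsection \ref{heavy} is an instance of
Grigelionis' theorem on superpositions, see \cite[Chapter 16]{k}. No result on
forest fires is assumed.

\subsection{Plan of the paper}

Part 2 contains the definitions and the theorem. The proof is in Part 3: we
describe both processes by their scars in Section \ref{graph}, couple the seeds
and matches in Section \ref{coupling}, run the induction in Section \ref{heart}
and conclude in Section \ref{concl}. The cluster-size estimates that \cite{bf}
deduces from the theorem are not discussed.

\part{Notation and results}

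\section{Definitions, notation and assumptions}

The objects and the statement in this part are those of \cite{bf}.

\subsection{The discrete model}

Let $\mu$ be a law on $(0,\infty)$ with finite mean $m_\mu$. A
$SR(\mu)$-process is a renewal process with delays of law $\mu$, whose first
point has the law $\nu_\mu(dt)=m_\mu^{-1}\mu((t,\infty))dt$. It is the trace on
$(0,\infty)$ of a stationary point process on $\rr$. From any fixed time, the
wait for the next point has the law $\nu_\mu$.

Each site of $\zz$ receives seeds according to a $SR(\mu_S)$-process and matches
according to a $SR(\mu_M^\la)$-process, and all these processes are independent.
The $FF(\mu_S,\mu^\la_M)$-process $(\eta^\la_t(i))_{t\ge0,i\in\zz}$ is the
$\{0,1\}$-valued process, c\`adl\`ag at each site, that starts from $0$ (vacant)
and follows the two rules above. We write $C(\eta,i)$ for the occupied component
of $i$, which is empty if $\eta(i)=0$.

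\subsection{Assumptions}

Put $\nu_S=\nu_{\mu_S}$ and $m_S=m_{\mu_S}$.

\smallskip
$(H_M)$: $\mu_M^\la$ is the image under $t\mapsto t/\la$ of a law $\mu^1_M$ on
$(0,\infty)$ with mean $1$.

\smallskip
$(H_S(BS))$: the support of $\mu_S$ is bounded, with maximum $T_S$.

\smallskip
$(H_S(\beta))$, for $\beta\in[0,\infty]$: $\mu_S$ has finite mean and unbounded
support, and
\[
\lim_{x\to\infty}\frac{\nu_S((x,\infty))}{\nu_S((tx,\infty))}=t^\beta
\quad\text{for all } t>0,
\]
where $t^\infty$ is $0$, $1$ or $\infty$ according as $t<1$, $t=1$ or $t>1$.

\smallskip
We speak of \emph{heavy tails} if $\beta\in[0,\infty)$ and of \emph{light tails}
if $\beta\in\{\infty,BS\}$.

\subsection{Scales and relevant quantities}

The time scale is $\al=T_S$ if $\beta=BS$. Otherwise it is the solution of
$\la\al=\nu_S((\al,\infty))$, and it tends to infinity as $\la\to0$. The space
scale is $\nl=\lfloor1/(\la\al)\rfloor$, which always tends to infinity. The
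probability that a site receives no seed during a rescaled time $u$ is
\[
p_\la(u)=\nu_S((\al u,\infty)).
\]
The assumptions give, as $\la\to0$,
\begin{align}
&\nl p_\la(u)\to u^{-\beta} &&\text{for heavy tails;}\label{p1}\\
&\nl p_\la(u)\to\infty\ \text{ if } u<1,\qquad
\nl p_\la(u)\to0\ \text{ if } u>1 &&\text{for light tails;}\label{p2}\\
&p_\la(u')/p_\la(u)\to0\ \text{ if } 0<u<u' &&\text{for }\beta=\infty.
\label{p3}
\end{align}
If $\beta=BS$, then $p_\la=p$ does not depend on $\la$, and decreases strictly
from $1$ to $0$ on $[0,1]$.

The rescaled cluster is $D^\la_t(x)=[i/\nl,j/\nl]$ if
$C(\eta^\la_{\al t},\lfloor\nl x\rfloor)=\{i,\dots,j\}$, and
$D^\la_t(x)=\emptyset$ if this component is empty.

For light tails, we also measure the local density. Fix integers $\ml$ such that
\begin{equation}\label{ml}
\ml/\nl\to0\qquad\text{and}\qquad \ml p_\la(u)\to\infty\ \text{ for all }
u\in[0,1).
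\end{equation}
Let $K^\la_t(x)$ be the proportion of occupied sites, at time $\al t$, among the
$2\ml+1$ sites centered at $\lfloor\nl x\rfloor$. Let $\psi_S$ be the inverse of
$t\mapsto\nu_S((0,t))$, extended to $[0,1]$ by continuity, and set
\[
\Phi_\la(y)=\frac{\psi_S(1-y)}{\al}\land1,\qquad
Z^\la_t(x)=\Phi_\la\big(1-K^\la_t(x)\big).
\]
The function $\Phi_\la$ is nonincreasing and $\Phi_\la(p_\la(u))=u\land1$.

\subsection{Notation}

We set $\bdelta([a,b],[c,d])=|a-c|+|b-d|$ and $\bdelta([a,b],\emptyset)=b-a$.
For interval-valued paths $I,J$ and real paths $y,z$, we set
\[
\bdelta_T(I,J)=\int_0^T\bdelta(I_t,J_t)\,dt,\qquad
\bd_T((y,I),(z,J))=\sup_{[0,T]}|y_t-z_t|+\bdelta_T(I,J).
\]
For $F\subset\rr$ and $x\in\rr$, the interval that $F$ cuts out around $x$ is
\[
\langle F,x\rangle=\big[\sup F\cap(-\infty,x],\ \inf F\cap[x,\infty)\big].
\]

\section{Main result}

Let $\pi_M$ be a Poisson measure on $[0,\infty)\times\rr$ with intensity
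$dt\,dx$. Its marks $(T_k,X_k)_{k\ge1}$ are the matches of the limit process
$LFF(\beta)$.

\subsection{Definition of the limit process when $\beta\in\{\infty,BS\}$}

If $\beta=\infty$, set $F_S(z,v)=z$. If $\beta=BS$, let $g(z,h)$ be the
probability that a site receives seeds both in $(0,T_Sz]$ and in
$(T_Sz,T_S(z+h)]$. For $z\in(0,1)$, define a law $\theta_z$ on $[0,1]$ by
\[
\theta_z([0,h])=p(z)+\frac{p(z)^2g(z,h)}{(1-g(z,h))^2},
\]
and let $F_S(z,\cdot)$ be a nondecreasing function that maps the uniform law on
$[0,1]$ to $\theta_z$.

Let $(V_k)_{k\ge1}$ be independent uniform variables on $[0,1]$, independent of
$\pi_M$. The $LFF(\beta)$-process is the solution $(Z,D,H)$, with $Z(x)$ and
$H(x)$ nonnegative and c\`adl\`ag for every $x$, of
\begin{equation}\label{sde}
\begin{aligned}
Z_t(x)&=\int_0^t\ind_{\{Z_s(x)<1\}}ds
-\sum_{T_k\le t}\ind_{\{Z_{T_k-}(x)=1,\ X_k\in D_{T_k-}(x)\}},\\
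H_t(x)&=\sum_{T_k\le t,\ X_k=x}F_S(Z_{T_k-}(x),V_k)\ind_{\{Z_{T_k-}(x)<1\}}
-\int_0^t\ind_{\{H_s(x)>0\}}ds,\\
D_t(x)&=\big\langle\{y:Z_t(y)<1\text{ or }H_t(y)>0\},\,x\big\rangle .
\end{aligned}
\end{equation}
Here $D_{t-}$ is computed from $Z_{t-}$ and $H_{t-}$. Thus a burnt zone needs
one unit of time to recover, and a match falling there in the meantime only
creates a temporary barrier $H>0$. Existence and uniqueness are proved in Lemma
\ref{wp}.

\subsection{Definition of the limit process when $\beta\in[0,\infty)$}

If $\beta>0$, let $\pi_S$ be a Poisson measure on $\rr\times\rr\times(0,\infty)$
with intensity $\beta(\beta+1)\ell^{-\beta-2}de\,dx\,d\ell$, independent of
$\pi_M$. A mark $(e,x,\ell)$ means that $x$ receives no seed during
$(e-\ell,e)$. For $0\le s\le t$, set
\[
W(s,t)=\{x:\ \pi_S\text{ has a mark }(e,x,\ell)\text{ with }
e-\ell<s\text{ and }e>t\}.
\]
If $\beta=0$, let $\pi_S$ be a Poisson measure on $\rr$ with intensity $dx$,
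independent of $\pi_M$, and let $W(s,t)$ be the set of its marks, whatever
$s\le t$. In both cases $W(s,t)$ is, for $s<t$, a Poisson set of intensity
$(t-s)^{-\beta}$.

All points burn at time $0$. A point that last burnt at time $s$ is vacant at
time $t$ if it lies in $W(s,t)$. The cluster $D_t(x)$ is the interval that the
vacant set cuts out around $x$, and $D_{T_k-}(X_k)$ burns at time $T_k$. The
points of $W(0,T)$ are vacant throughout $[0,T]$, and finitely many matches fall
between two of them before time $T$. So these rules define a unique process, the
$LFF(\beta)$-process. For $\beta=0$ it is constant in time.

\subsection{The convergence result}

The following statement gathers the four convergence theorems of \cite{bf}
(Sections 4 to 7 of the arXiv version). Convergence in law means convergence of
the expectations of bounded, measurable and continuous functionals.

\begin{theo}[Bressaud and Fournier]\label{main}
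Let $\beta\in[0,\infty)\cup\{\infty,BS\}$, assume $(H_M)$ and $(H_S(\beta))$,
and let $\la\to0$. Write $Y^\la=D^\la$ and $Y=D$ for heavy tails, and
$Y^\la=(Z^\la,D^\la)$ and $Y=(Z,D)$ for light tails.

\smallskip
(a) For any $T>0$ and any finite family $(x_i)$ in $\rr$, the paths
$(Y^\la_t(x_i))_{t\in[0,T]}$ converge jointly in law to the paths
$(Y_t(x_i))_{t\in[0,T]}$. The distance is $\bdelta_T$ for heavy tails and
$\bd_T$ for light tails.

\smallskip
(b) Let $(t_i,x_i)$ be a finite family in $[0,\infty)\times\rr$, with $t_i>0$
for heavy tails and $t_i\ne1$ for $\beta=\infty$. Then the $Y^\la_{t_i}(x_i)$
converge jointly in law to the $Y_{t_i}(x_i)$, intervals being compared with
$\bdelta$.

\smallskip
(c) Let $\beta=\infty$, $t>0$ and $c^\la=|C(\eta^\la_{\al t},0)|$. Then
$\Phi_\la(1/c^\la)\ind_{\{c^\la\ge1\}}$ converges in law to $Z_t(0)$.

\smallskip
(d) Let $\beta=BS$, $t\ge0$ and $j\in\{0,1,\dots\}$. Then
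$\Pr[|C(\eta^\la_{T_St},0)|=j]\to\E[q_j(Z_t(0))]$, where $q_0(z)=p(z)$ and
$q_j(z)=jp(z)^2(1-p(z))^j$ for $j\ge1$.
\end{theo}

\part{Proofs}

From now on the discrete process is always rescaled: time is divided by $\al$,
and the site $i$ is placed at $i/\nl$. We write
$x^\la=\lfloor\nl x\rfloor/\nl$.

\section{Graphical constructions}\label{graph}

\subsection{The discrete process}

Fix $\la$, and $h>0$ such that $p_\la(2h)>0$. For $m\ge1$, a site that receives
a match in $((m-1)h,mh]$ and no seed in $((m-1)h,(m+1)h]$ is vacant throughout
$[mh,(m+1)h]$. For $m=0$, the same is true of a site with no seed in $(0,h]$.
Such sites a.s.\ cut the line into finite systems that do not interact during
this time interval. By induction on $m$, the discrete process exists and is
unique. Note that a.s.\ no two seeds or matches fall at the same time.

Let $\cV^\la_t$ be the set of vacant sites at time $t$, and let
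\[
W^\la(s,t)=\{\text{sites that receive no seed during }(s,t]\}.
\]
We call every match a \emph{fire}, even if it burns nothing. For a fire $f$ at
time $T_f$ on the site $y$, set
\[
[l^\la_f,r^\la_f]=\langle\cV^\la_{T_f-},y\rangle,\qquad
B^\la_f=(l^\la_f,r^\la_f),\qquad
S^\la_f(t)=B^\la_f\cap W^\la(T_f,t)\quad(t\ge T_f).
\]
The sites burnt by $f$ are those of $B^\la_f$, and $S^\la_f(t)$ is its
\emph{scar}. We add a fire $0$, with $T_0=0$ and $B^\la_0=\rr$.

A site is vacant if and only if it has received no seed since the last fire that
burnt it. Since $W^\la(s,t)$ increases with $s$, we may replace ``the last
fire'' by ``some fire''. Hence
\begin{equation}\label{union}
\cV^\la_t=\bigcup_{T_f\le t}S^\la_f(t),\qquad\text{and}\qquad
\cV^\la_{t-}=\bigcup_{T_f<t}S^\la_f(t)\ \text{ if a match falls at time }t.
\end{equation}

\subsection{Height of the barriers}

For a site $y$ and $s\le t$, let $\Gamma^\la(y;s,t)$ be the set of sites in the
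interior of $\langle W^\la(s,t),y\rangle$. It would be the cluster of $y$ at
time $t$ if the line were emptied at time $s$ and no match fell afterwards. Let
$\Theta^\la(y;s,t)$ be the least $h\ge0$ such that every site of
$\Gamma^\la(y;s,t)$ receives a seed in $(t,t+h]$. Both depend on the seeds only.

\begin{lem}\label{height}
Fix a site $y=y(\la)$ and times $s\le t$, and put $z=t-s$.

(i) If $\beta=\infty$ and $z>0$, then $\Theta^\la(y;s,t)\to z$ in probability.

(ii) If $\beta=BS$, then $\Pr[|\Gamma^\la(y;s,t)|=j]=q_j(z\land1)$. For
$z\in(0,1)$, the law of $\Theta^\la(y;s,t)$ is $\theta_z$.

(iii) In both cases, there is $v_0<1$ such that $F_S(z,v)\ge1/2$ for all
$z\in[1/2,1)$ and $v>v_0$.
\end{lem}

\begin{proof}
(i) Let $0<u\ne z$ and $N=\lfloor(p_\la(z)p_\la(u))^{-1/2}\rfloor$. Consider the
$N$ sites starting from $y$ to the right, and the $N$ sites starting from $y$ to
the left. If $u<z$, then $Np_\la(z)\to0$ and $Np_\la(u)\to\infty$ by \eqref{p3}.
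With probability tending to $1$, both blocks then miss $W^\la(s,t)$ and meet
$W^\la(t,t+u)$, so that $\Theta^\la>u$. If $u>z$, the roles are exchanged: both
blocks meet $W^\la(s,t)$ and miss $W^\la(t,t+u)$, so that $\Theta^\la\le u$.

(ii) The set $\Gamma^\la$ is empty with probability $p(z)$. It equals a given
interval of $j\ge1$ sites containing $y$ with probability $p(z)^2(1-p(z))^j$,
and there are $j$ such intervals. Requiring also $\Theta^\la\le h$ replaces
$1-p(z)$ by $g(z,h)$. Thus
$\Pr[\Theta^\la\le h]=p(z)+\sum_jjp(z)^2g(z,h)^j=\theta_z([0,h])$.

(iii) For $\beta=\infty$, take $v_0=0$. For $\beta=BS$, every site has a seed in
every time interval $(a,a+1]$. If $z\ge1/2$ and $y$ has no seed in $(t,t+1/2]$,
it therefore has one in $(s,t]$, and $\Theta^\la>1/2$. Hence
$\theta_z([0,1/2])\le1-p(1/2)$, and $v_0=1-p(1/2)$ is suitable.
\end{proof}

\subsection{The limit processes}

We cut time into the \emph{slabs} $I_m=(m/4,(m+1)/4]$, $m\ge0$.

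\begin{lem}\label{wp}
For light tails, \eqref{sde} a.s.\ has a unique solution. Its values before time
$t$ are functions of the $(T_k,X_k,V_k)$ with $T_k<t$.
\end{lem}

\begin{proof}
Say that $x$ is \emph{blocked} at time $t$ if $Z_t(x)<1$ or $H_t(x)>0$. In any
solution, all points are blocked during $[0,1)$. If $V_k>v_0$, then $X_k$ is
blocked during $[T_k,T_k+1/2)$. Indeed, put $z=Z_{T_k-}(X_k)$.

$\bullet$ If $z=1$, then $Z(X_k)$ jumps to $0$ at time $T_k$.

$\bullet$ If $1/2\le z<1$, then $H(X_k)$ jumps to at least $1/2$, by Lemma
\ref{height}(iii).

$\bullet$ If $z<1/2$, then $Z(X_k)$ needs a time greater than $1/2$ to reach
$1$.

So the points $X_k$ with $T_k\in I_{m-1}$ and $V_k>v_0$ are blocked throughout
$I_m$, left limits included. For $m=0$, use the integers instead. These points
are read from the marks alone, and they are unbounded in both directions.
Between two of them, the equations on $I_m$ involve finitely many marks and no
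outside point, so they can be solved in exactly one way, mark after mark. By
induction on $m$, this proves uniqueness and builds a solution.
\end{proof}

We now define the scars of the limit process, for any $\beta$. Put
$[l_k,r_k]=D_{T_k-}(X_k)$ and $B_k=(l_k,r_k)$. Add a fire $0$, with $T_0=0$ and
$B_0=[l_0,r_0]=\rr$. The fire $k$ is \emph{microscopic} if $l_k=r_k$. For light
tails, put $z_k=Z_{T_k-}(X_k)$, and let $h_k=F_S(z_k,V_k)$ if $k$ is microscopic
and $h_k=1$ otherwise. For $t\ge T_k$, set
\[
S_k(t)=\begin{cases}
B_k\cap W(T_k,t)&\text{for heavy tails},\\
[l_k,r_k]&\text{for light tails, if }t<T_k+h_k,\\
\emptyset&\text{for light tails, if }t\ge T_k+h_k.
\end{cases}
\]
Scars shrink with time and are closed for $t>T_k$. Set also
\[
\cV_t=\bigcup_{T_k\le t}S_k(t),\qquad
\cV_{t-}=\bigcup_{T_k<t}S_k(t),\qquad
\tau_t(x)=\max\{T_k\le t:\ x\in B_k\}.
\]
Let $\cX$ be the countable set of the positions of the marks of $\pi_M$ and, for
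heavy tails, of $\pi_S$. A \emph{wall} for the slab $I_m$ is a point that is not
the position of a match of $I_m$, and that belongs to some $S_j(t)$ with
$T_j\le m/4$ and $t>(m+1)/4$.

\begin{lem}\label{lim}
The following properties hold a.s.

(i) The finite endpoints $l_j,r_j$ and the boundary points of $S_j(t)$, $t>T_j$,
lie in $\cX$ and differ from every $X_k$ with $T_k>T_j$.

(ii) We have $[l_k,r_k]=\langle\cV_{T_k-},X_k\rangle$ for $k\ge1$, and
$D_t(x)=\langle\cV_t,x\rangle$ for $x\notin\cX$.

(iii) For light tails, $Z_t(x)=(t-\tau_t(x))\land1$ for $x\notin\cX$, and
$z_k=T_k-\tau_{T_k-}(X_k)\in(0,1)$ for each microscopic fire $k$.

(iv) Each slab has walls arbitrarily far to the left and to the right.
\end{lem}

\begin{proof}
By the constructions above, a bounded interval meets only finitely many
$[l_k,r_k]$ in a bounded time.

\emph{Heavy tails.} The marks of $\pi_M$ and $\pi_S$ have distinct positions,
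and no seedless period ends at a time $T_k$. The vacant set at time $T_k-$ is
locally finite and consists of positions of marks of $\pi_S$, which gives (i).
The points $l_k,r_k$ are vacant at time $T_k-$, and each stays so until the end
of its only seedless period, whether it burns at $T_k$ or not. We may thus burn
$B_k$ instead of $[l_k,r_k]$, and (ii) follows as \eqref{union} did. The points
of $S_0(m+1)=W(0,m+1)$ are walls for $I_m$.

\emph{Light tails.} We follow the recursion of Lemma \ref{wp}. Suppose that the
endpoints of the fires before $T_k$ are positions of earlier marks. They differ
from $X_k$, so on a neighborhood of $X_k$ we have $H_{T_k-}=0$ and
$Z_{T_k-}=z_k=(T_k-\tau_{T_k-}(X_k))\land1$. If $z_k<1$, the fire is
microscopic, and its only effect is to make $H(X_k)$ positive for a time $h_k$.
If $z_k=1$, then $l_k<X_k<r_k$ and $l_k,r_k$ are endpoints of earlier fires. In
that case $Z$ is reset to $0$ on $B_k$, possibly at $l_k$ and $r_k$, and nowhere
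else. This proves (i) and (iii), and shows that $\cV_t$ and $\cV_{t-}$ are the
closures of the blocked sets at $t$ and $t-$. Since
$\langle F,x\rangle=\langle\overline F,x\rangle$ when
$x\notin\partial\overline F$, we get (ii).

Finally, the points used in the proof of Lemma \ref{wp} are walls. For $m=0$,
they lie in $S_0(1/2)$. For $m\ge1$ and $t\in[T_k,T_k+1/2)$, the point $X_k$
lies in $S_k(t)$ if $z_k\ge1/2$, and otherwise in the scar of the fire that
occurred at time $T_k-z_k$.
\end{proof}

\section{The coupling}\label{coupling}

For closed subsets of $\rr$, we write $F^\la\to F$ if every open interval that
meets $F$ eventually meets $F^\la$, and every compact interval that misses $F$
eventually misses $F^\la$. Here ``eventually'' means for all small enough $\la$
in the sequence under consideration. This convergence is preserved by finite
unions. Furthermore, if $F$ has points on both sides of $x$, then
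\begin{equation}\label{cont}
F^\la\to F,\quad y_\la\to x,\quad x\notin\partial F
\qquad\Longrightarrow\qquad
\bdelta\big(\langle F^\la,y_\la\rangle,\langle F,x\rangle\big)\to0 .
\end{equation}
Indeed, let $\e>0$ be small. If $x\notin F$ and $\langle F,x\rangle=[l,r]$, then
$F^\la$ eventually misses $[l+\e,r-\e]$ and meets the $\e$-neighborhoods of $l$
and $r$. If $x$ is interior to $F$, then $F^\la$ eventually meets both
$(x-2\e,x-\e)$ and $(x+\e,x+2\e)$.

We fix an integer $T\ge1$ and ignore the matches after time $T$. We shall avoid
the countable set of times
\[
\cN=\begin{cases}
\{e:\ \pi_S\text{ has a mark }(e,x,\ell)\}&\text{if }\beta\in(0,\infty),\\
\{T_k+h_k:\ k\ge0\}&\text{if }\beta=\infty,\\
\emptyset&\text{if }\beta\in\{0,BS\}.
\end{cases}
\]
When $\beta=\infty$, its elements are of the form $T_k+1$, or $2T_k-T_j$ with
$T_j<T_k$. Hence in all cases $\cN$ a.s.\ contains no $T_k$. A fixed $t>0$ is
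a.s.\ outside $\cN$, except for $t=1$ when $\beta=\infty$.

\begin{prop}\label{coup}
Any sequence of values of $\la$ tending to $0$ has a subsequence along which the
discrete processes can be coupled with the limit process so that a.s.\ the
following hold.

\smallskip
\textup{(M)} For every $A$, the matches falling on the sites of $[-A,A]$ during
$[0,T]$ are eventually exactly the $(T_k,X_k^\la)$ with $X^\la_k\in[-A,A]$.

\smallskip\noindent For heavy tails:

\textup{(S1)} $W^\la(T_k,t)\to W(T_k,t)$ for all $k\ge0$ and
$t\in(T_k,T+1)\setminus\cN$.

\textup{(S2)} For all $A,\delta>0$, the sites of $[-A,A]$ that have a seedless
period of length $\delta$ within $(0,T+1)$ are eventually at mutual distances
bounded below, uniformly in $\la$.

\smallskip\noindent For light tails:

\textup{(S3)} For all $k\ge0$, $W^\la(T_k,T_k+u)$ tends to $\rr$ if $u<1$ and to
$\emptyset$ if $u>1$. If $\beta=BS$, it is empty for $u=1$.

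\textup{(S4)} For each microscopic fire $k$,
$\Theta^\la(X_k^\la;T_k-z_k,T_k)\to h_k$. If $\beta=BS$, there is eventually
equality.

\smallskip\noindent
Moreover, if $\beta=BS$, there is an i.i.d.\ family $(\sigma_0(i))_{i\in\zz}$ of
seed processes, independent of the limit process, such that for each $i$ the
seeds of the site $i/\nl$ are eventually given by $\sigma_0(i)$.
\end{prop}

We prove this in the next three subsections. We use the fact that countably many
convergences in probability hold a.s.\ along a common subsequence.

\subsection{Convergence of matches}

Put $\e=\la\al$, so that $\e\le1/\nl$ and $\e\nl\to1$. Put also
$G(t)=\mu^1_M((t,\infty))$, so that $G(0+)=1$. During $[0,T]$, a given site $y$
receives no match with probability at least $1-\e T\ge1-T/\nl$. It receives
exactly one match, located in $dt$, with probability
\[
\e\,G(\e t)\,G(\e(T-t))\,dt\ \ge\ \e\,G(\e T)^2dt=(1-o(1))\,dt/\nl .
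\]
The times $T_k$ such that $X^\la_k=y$ form a Poisson process of rate $1/\nl$,
which satisfies the same two lower bounds $1-T/\nl$ and $(1-o(1))dt/\nl$. These
bounds have total mass $1-o(1/\nl)$. So the two point processes can be coupled
to agree on $[0,T]$ with probability $1-o(1/\nl)$. We do this independently at
each site, using auxiliary randomness independent of everything else. Since
$[-A,A]$ contains $O(\nl)$ sites, (M) holds along a subsequence.

\subsection{Coupling of seeds when $\beta\in[0,\infty)$}\label{heavy}

Extend the seed processes to negative times by stationarity. A \emph{gap} of a
site is a component $(b,e)$ of the interval $(-1,T+1)$ deprived of its seed
times. Gaps are points of $E=\{(b,e):-1\le b<e\le T+1\}$, and each compact
subset of $E$ lies in one of the compact sets $E_\delta=\{e-b\ge\delta\}$. Let
$\Pi^\la$ be the point measure on $\rr\times E$ with an atom $(y,b,e)$ for each
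gap $(b,e)$ of each site $y$.

Define $\Pi$ in the same way, by intersecting the seedless periods of $\pi_S$
with $(-1,T+1)$. For $\beta=0$, each mark $x$ gives the atom $(x,-1,T+1)$. Then
$\Pi$ is a Poisson measure with intensity $dx\,\Lambda(db,de)$, where
\[
\Lambda(b\le s,\ e>t)=(t-s)^{-\beta},\qquad -1\le s<t<T+1.
\]

\step1 Let $\Lambda^\la$ be $\nl$ times the mean measure of the gaps of one
site. By \eqref{p1},
\[
\Lambda^\la(b\le s,\ e>t)=\nl p_\la(t-s)\to\Lambda(b\le s,\ e>t).
\]
Taking differences gives convergence on all cells of a grid that stay away from
the diagonal. Thus $\Lambda^\la\to\Lambda$ vaguely on $E$.

\step2 A given site has two gaps in $E_\delta$ with probability $o(1/\nl)$.
Indeed, it has at least one with probability $O(1/\nl)$, by Step 1. Let
$\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\mu_S$, and let
$N=\lceil2\al(T+2)/m_S\rceil$. By the renewal property at the end of the first
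such gap, the conditional probability of a second one is at most
\[
\Pr[\xi_1+\dots+\xi_N\le\al(T+2)]+N\mu_S([\al\delta,\infty)).
\]
Both terms tend to $0$, because $\al\to\infty$ and $\mu_S$ has finite mean
$m_S$.

\step3 Let $\varphi\ge0$ be continuous, with support in $[-A,A]\times E_\delta$.
A site has at most $(T+2)/\delta$ gaps in $E_\delta$, so Step 2 gives, uniformly
in the site $y$,
\[
\E\Big[\exp\Big(-\sum_{\text{gaps of }y}\varphi(y,b,e)\Big)\Big]
=1-\frac1{\nl}\int_E\big(1-\exp(-\varphi(y,\cdot))\big)d\Lambda^\la+o(1/\nl).
\]
Multiplying over the sites of $[-A,A]$ and using Step 1, we get
\[
\E[\exp(-\Pi^\la\varphi)]\to
\exp\Big(-\iint\big(1-\exp(-\varphi)\big)\,dx\,d\Lambda\Big)
=\E[\exp(-\Pi\varphi)].
\]
Convergence of these Laplace functionals implies that $\Pi^\la\to\Pi$ in law for
the vague topology, which is Polish \cite[Chapter 16]{k}. By Skorokhod's
representation theorem, we may assume that $\Pi^\la\to\Pi$ a.s., all these
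measures being independent of the matches. This is the coupling, since $\Pi^\la$
determines the seeds before time $T+1$ and $\Pi$ determines the sets $W(s,t)$
for $t<T+1$.

\step4 The set $W^\la(s,t)$ consists of the positions of the atoms of $\Pi^\la$
with $b\le s$ and $e>t$. If $s=T_k$ and $t\in(T_k,T+1)\setminus\cN$, then $\Pi$
has no atom with $b=s$ or $e=t$, so vague convergence gives (S1). If (S2)
failed, two distinct atoms of $\Pi^\la$ in $[-A,A]\times E_\delta$ would have
positions converging to a common $x$ along a subsequence. Then
$\Pi(\{x\}\times E_\delta)\ge2$, whereas the atoms of $\Pi$ have distinct
positions.

\subsection{Coupling of seeds when $\beta\in\{\infty,BS\}$}

If $\beta=\infty$, take the seeds independent of the matches. The limit process
is a function of $\pi_M$. So Lemma \ref{height}(i), applied conditionally on
$\pi_M$, gives (S4) along a subsequence.

Let now $\beta=BS$. Call \emph{field} an i.i.d.\ family
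$\sigma=(\sigma(i))_{i\in\zz}$ of rescaled seed processes. Its law does not
depend on $\la$. Write $\Theta(\sigma;s,t)$ for the value of $\Theta^\la(0;s,t)$
when the site $i/\nl$ has the seeds $\sigma(i)$. Given $\pi_M$ and the $V_k$,
draw independently one family $\sigma_k$ for each fire $k\ge0$, as follows. If
$k$ is microscopic, $\sigma_k$ has the law of a field conditioned on
\[
\Theta(\sigma_k;T_k-z_k,T_k)=h_k .
\]
Otherwise, and in particular for $k=0$, it has the law of a field.

Condition on $\pi_M$ and on the $(V_j,\sigma_j)$ with $T_j<T_k$. Then $z_k$ and
the nature of the fire $k$ are known, by Lemma \ref{wp}, and $V_k$ is still
uniform. If $k$ is microscopic, $h_k$ thus has the law $\theta_{z_k}$, which is
the law of $\Theta(\sigma;T_k-z_k,T_k)$ by Lemma \ref{height}(ii). So in either
case $\sigma_k$ has the law of a field. Ordering any finite set of fires
chronologically, we conclude that, given $\pi_M$, the $\sigma_k$ are independent
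fields.

Put $X_0=0$. Give the site $i/\nl$ the seeds
$\sigma_k(i-\lfloor\nl X_k\rfloor)$, where $X_k$ is the point of the locally
finite set $\{X_k:k\ge0,\ T_k\le T\}$ nearest to it (the left one in case of a
tie). Distinct sites use distinct processes, so the seeds have the right law and
are independent of the matches. Each $\Theta(\sigma_k;T_k-z_k,T_k)$ involves
finitely many sites, because $z_k<1$. This gives (S4). The last assertion of the
proposition is clear from the construction.

It remains to check (S3), in both cases. Given $\pi_M$, a bounded interval $J$
misses $W^\la(T_k,T_k+u)$ with probability $(1-p_\la(u))^{\nl|J|+O(1)}$. By
\eqref{p2}, this tends to $0$ if $u<1$ and to $1$ if $u>1$. Extract a
subsequence that works for all $k$, all rational $u\ne1$ and all $J$ with
distinct rational endpoints. Monotonicity in $u$ then gives (S3) for all
$u\ne1$. For $\beta=BS$ and $u=1$, the set is empty because no delay exceeds
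$1$. This ends the proof of Proposition \ref{coup}.\qed

\section{Heart of the proof}\label{heart}

This section is deterministic. We fix a realization for which the conclusions of
Lemma \ref{lim} and Proposition \ref{coup} hold and $\cN$ contains no $T_k$. By
(M), each fire $k$ of the limit process eventually has a discrete counterpart
$(T_k,X_k^\la)$, to which we give the same index. We say that the fire $k$
\emph{converges} if
\[
l^\la_k\to l_k,\qquad r^\la_k\to r_k,\qquad
S^\la_k(t)\to S_k(t)\ \text{ for all }t\in(T_k,T+1)\setminus\cN .
\]
A fire \emph{reaches} a set if its closed interval $[l,r]$ meets this set. A
finite set $\cK$ of indices \emph{governs} a region $I\times J$ of time and
space if it contains all the fires that occur during $I$ and reach $J$, in the
limit process and eventually in the discrete one.

\begin{lem}\label{local}
Let $I$ be an interval of $[0,T]$ containing $0$, and let $J$ be a neighborhood
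of $x$. Assume that $I\times J$ is governed by a set $\cK$ of convergent fires,
none of which has $x$ as an endpoint. Then there is $\e>0$ such that eventually,
for all $t\in I$,
\[
\cV^\la_t\cap[x-\e,x+\e]=W^\la(\tau_t(x),t)\cap[x-\e,x+\e].
\]
\end{lem}

\begin{proof}
For $\e$ small and $j\in\cK$, the interval $[x-\e,x+\e]$ is eventually contained
in $B^\la_j$ if $x\in B_j$, and disjoint from $B^\la_j$ otherwise. On this
interval, \eqref{union} is then the union of the $W^\la(T_j,t)$ with $T_j\le t$
and $x\in B_j$. The largest of these sets is $W^\la(\tau_t(x),t)$.
\end{proof}

\begin{prop}\label{ind}
All fires converge, and for each bounded interval $J$, the region
$[0,T]\times J$ is governed by a finite set.
\end{prop}

\begin{proof}
We prove by induction on $m\le4T$ that the fires with $T_k\le m/4$ converge, and
that each $[0,m/4]\times J$ is governed by a finite set of such fires. For $m=0$
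there is only the fire $0$. Its scar is $W^\la(0,t)$, which converges by (S1) or
(S3). Assume now the claim for some $m<4T$, and fix $J$.

\step1 \emph{Localization.} Choose walls $w_-<w_+$ for $I_m$ with
$\overline J\subset(w_-,w_+)$. Each lies in some $S_j(t)$ with $T_j\le m/4$ and
$t>(m+1)/4$. Since scars shrink, we may take $t<T+1$ and $t\notin\cN$. The fire
$j$ converges, so $S^\la_j(t)$ contains a site that tends to the wall. We obtain
sites $y^\la_\pm\to w_\pm$ that are vacant throughout $[m/4,(m+1)/4]$, and we
call them the discrete walls.

In either process, a fire of $I_m$ that starts outside the walls does not reach
the open interval between them. By (M), the matches of $I_m$ that fall between
the walls are eventually the same in both processes, say $k_1,\dots,k_q$ in
chronological order. Hence $[0,(m+1)/4]\times J$ is governed by a finite set. As
$J$ is arbitrary, it remains to prove that $k=k_i$ converges, assuming that
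$k_1,\dots,k_{i-1}$ do.

\step2 \emph{The burnt interval.} Let $\cK$ consist of $k_1,\dots,k_{i-1}$ and
of a finite set of fires of $[0,m/4]$ that governs
$[0,m/4]\times[w_--1,w_++1]$. These fires converge and $T_k\notin\cN$, so
\[
F^\la:=\bigcup_{j\in\cK}S^\la_j(T_k)\ \longrightarrow\
F:=\bigcup_{j\in\cK}S_j(T_k).
\]
The sets $F^\la$ and $F$ contain the respective walls, and between them they
coincide with $\cV^\la_{T_k-}$ and $\cV_{T_k-}$. Thus
$[l^\la_k,r^\la_k]=\langle F^\la,X^\la_k\rangle$ and
$[l_k,r_k]=\langle F,X_k\rangle$. Since $X_k\notin\partial F$ by Lemma
\ref{lim}(i), \eqref{cont} gives $l^\la_k\to l_k$ and $r^\la_k\to r_k$.

\step3 \emph{The scar.} Let $t\in(T_k,T+1)\setminus\cN$, and recall that
$S^\la_k(t)=(l^\la_k,r^\la_k)\cap W^\la(T_k,t)$.

\smallskip
$\bullet$ \emph{Heavy tails.} The sites $l^\la_k$ and $r^\la_k$ lie in $F^\la$,
so each has no seed in $(T_j,T_k]$ for some $j$ in the finite set $\cK$. The
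sites of $S^\la_k(t)$ are different from these two and have no seed in
$(T_k,t]$. By (S2), they cannot accumulate at $l_k$ or $r_k$. So (S1) gives
$S^\la_k(t)\to(l_k,r_k)\cap W(T_k,t)=S_k(t)$.

\smallskip
$\bullet$ \emph{Light tails, $l_k<r_k$.} By (S3), $S^\la_k(t)$ tends to
$[l_k,r_k]$ if $t<T_k+1$, and to $\emptyset$ otherwise. (If $\beta=\infty$, the
time $T_k+1$ is in $\cN$.) This limit is $S_k(t)$.

\smallskip
$\bullet$ \emph{Light tails, $l_k=r_k=X_k$.} Apply Lemma \ref{local} with
$x=X_k$, $I=[0,T_k)$ and the set $\cK$, and let the time increase to $T_k$. By
Lemma \ref{lim}(iii), $\cV^\la_{T_k-}$ eventually coincides with
$W^\la(T_k-z_k,T_k)$ on a fixed neighborhood of $X_k$. By Step 2, this
neighborhood eventually contains $l^\la_k$ and $r^\la_k$. The burnt sites are
then exactly those of $\Gamma^\la(X^\la_k;T_k-z_k,T_k)$, so that
\[
S^\la_k(t)\ne\emptyset\iff t<T_k+\Theta^\la(X^\la_k;T_k-z_k,T_k).
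\]
By (S4) and the choice of $\cN$, this is eventually equivalent to $t<T_k+h_k$.
Since $[l^\la_k,r^\la_k]$ shrinks to $X_k$, we get $S^\la_k(t)\to S_k(t)$.
\end{proof}

\section{Conclusion}\label{concl}

\begin{proof}[Proof of Theorem \ref{main}]
Take an integer $T$ larger than all the times in the statement. It suffices to
show that every sequence of values of $\la$ tending to $0$ has a subsequence
along which the result holds. We use the subsequence and the coupling of
Proposition \ref{coup}. For (a), (b) and (c) we prove convergence in
probability, so we may treat one point $x$ at a time. Almost surely,
$x\notin\cX$.

\step1 \emph{The clusters.} Choose a bounded open interval $J$ that contains,
for each slab $I_m$ with $m<4T$, a wall on each side of $x$. It eventually
contains the corresponding discrete walls, so $D^\la_t(x)$ and $D_t(x)$ are
contained in $J$ for all $t\in(0,T]$. Let $\cK$ govern $[0,T]\times J$, and let
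$t\in(0,T]$ be neither in $\cN$ nor a time $T_k$. On $J$, the sets $\cV^\la_t$
and $\cV_t$ are the unions of the scars of the fires $k\in\cK$ with $T_k<t$. By
Proposition \ref{ind}, Lemma \ref{lim} and \eqref{cont}, the interval
$\langle\cV^\la_t,x^\la\rangle$ tends to $\langle\cV_t,x\rangle=D_t(x)$. Now
$D^\la_t(x)$ is this interval shortened by $1/\nl$ at each end, or is empty if
this interval is a point. In both cases,
\[
\bdelta(D^\la_t(x),D_t(x))\le
\bdelta\big(\langle\cV^\la_t,x^\la\rangle,D_t(x)\big)+2/\nl\to0 .
\]
Only countably many times are excluded, so $\bdelta_T(D^\la(x),D(x))\to0$ a.s.,
by dominated convergence. A fixed $t>0$ allowed in (b) is a.s.\ not excluded.
For light tails and $t=0$, we have $\bdelta(\emptyset,\{x\})=0$. This proves (a)
and (b) for the clusters, and ends the proof for heavy tails.

\step2 \emph{The densities.} Assume light tails. By Proposition \ref{ind} and
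Lemma \ref{local}, there is a random $\e>0$ such that eventually
\begin{equation}\label{loc}
\cV^\la_t=W^\la(\tau_t(x),t)\quad\text{on }[x-\e,x+\e],\text{ for all }
t\in[0,T].
\end{equation}
Let $\rho^\la_k(u)$ be the proportion of the $2\ml+1$ sites centered at $x^\la$
that lie in $W^\la(T_k,T_k+u)$. Given $\pi_M$, their number is binomial with
parameters $2\ml+1$ and $p_\la(u)$. For $u\in(0,1)$, Chebyshev's inequality and
\eqref{ml} give $\rho^\la_k(u)/p_\la(u)\to1$ in probability. Moreover,
$\limsup p_\la(u_2)/p_\la(u_1)<1$ whenever $0<u_1<u_2<1$. So if $0<u'<u<u''<1$,
then $p_\la(u'')\le\rho^\la_k(u)\le p_\la(u')$ with probability tending to $1$.
Hence $\Phi_\la(\rho^\la_k(u))\to u$ in probability. This quantity is
nondecreasing in $u$ and lies in $[0,1]$, so using a finite grid of values of
$u$,
\[
\sup_{u\ge0}\big|\Phi_\la(\rho^\la_k(u))-u\land1\big|\to0
\quad\text{in probability, for each }k\ge0.
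\]
By \eqref{loc}, Lemma \ref{lim}(iii) and $\ml/\nl\to0$, eventually
\[
Z^\la_t(x)=\Phi_\la(\rho^\la_k(t-T_k))\quad\text{and}\quad
Z_t(x)=(t-T_k)\land1\qquad\text{whenever }\tau_t(x)=T_k .
\]
As $\tau_t(x)$ takes finitely many values on $[0,T]$, we get
$\sup_{[0,T]}|Z^\la_t(x)-Z_t(x)|\to0$ in probability. This completes (a) and
(b).

\step3 \emph{Point (c).} Let $\beta=\infty$, $x=0$ and $t>0$, the value $t=1$
being allowed. Put $z=t-\tau_t(0)$, which is a.s.\ positive and is a function of
$\pi_M$. Put also $\gamma^\la=|\Gamma^\la(0;t-z,t)|$. Given $\pi_M$, the sites
lie in $W^\la(t-z,t)$ independently, with probability $p_\la(z)\to0$. So
$p_\la(z)\gamma^\la$ converges in law to a sum of two independent exponential
variables. By \eqref{p3}, if $0<z'<z<z''$, then
$p_\la(z'')\le1/\gamma^\la\le p_\la(z')$ with probability tending to $1$. The
nondecreasing function $\Psi_\la(c)=\Phi_\la(1/c)\ind_{\{c\ge1\}}$ thus
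satisfies
\[
\Psi_\la(\gamma^\la)\to z\land1=Z_t(0)\quad\text{in probability.}
\]
By \eqref{loc}, eventually $c^\la\land N=\gamma^\la\land N$, where
$N=\lfloor\e\nl\rfloor$. Hence
$|\Psi_\la(c^\la)-\Psi_\la(\gamma^\la)|\le1-\Psi_\la(N)$. This tends to $0$,
because by \eqref{p2}, eventually $1/N\le p_\la(u)$ for each $u<1$.

\step4 \emph{Point (d).} Let $\beta=BS$ and $x=0$. Whether the cluster of $0$
has size $j$ is decided by the sites $i/\nl$ with $|i|\le j$. Let $\gamma$ be
the size of the component of $0$ in the set of the $i\in\zz$ such that
$\sigma_0(i)$ has a seed in $(\tau_t(0),t]$. By \eqref{loc} and the last
assertion of Proposition \ref{coup}, a.s.\ the indicators of
$\{|C(\eta^\la_{T_St},0)|=j\}$ and $\{\gamma=j\}$ are eventually equal. Since
$\sigma_0$ is independent of $\tau_t(0)$, Lemma \ref{height}(ii) gives
\[
\Pr[\gamma=j]=\E\big[q_j((t-\tau_t(0))\land1)\big]=\E[q_j(Z_t(0))].
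\]
Dominated convergence concludes the proof.
\end{proof}

\end{document}
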